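\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Necessary and sufficient conditions for exact SDP relaxations of quadratically constrained quadratic programs with arbitrary graph structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Azuma, Fukuda, Kim and Yamashita proved that the semidefinite programming (SDP) relaxation of a forest-structured quadratically constrained quadratic program (QCQP) is exact if no edge element of the dual slack matrix vanishes on the dual feasible set. We replace this sufficient condition by a characterization that holds for every sparsity graph. Assuming only strict dual feasibility, we prove that the relaxation is exact for all right-hand sides and all added lower bounds $x_i^2\ge c_i$ if and only if one change of signs of the variables makes the inverse of every positive definite dual slack matrix elementwise nonnegative. For forests this means that no edge element changes sign. Without the lower bounds, we give a second condition, which is sufficient for all data and necessary for almost every objective function. Deciding exactness for all right-hand sides is coNP-hard already for arrow-type QCQPs, and with the lower bounds it is coNP-hard for graphs of treewidth two.
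\end{abstract}

\noindent{\bf Key words.} Quadratically constrained quadratic programs, exact semidefinite relaxations, inverse-nonnegative matrices, forest graph, computational complexity.

\medskip
\noindent{\bf AMS Classification.} 90C20, 90C22, 90C26, 90C60.

\section{Introduction}

This paper concerns the quadratically constrained quadratic program (QCQP)
\begin{equation}\tag{$\mathcal P_b$}\label{P}
\min\{x^\T Q^0x \mid x^\T Q^px\le b_p,\ p=1,\dots,m\},
\end{equation}
where $Q^0,\dots,Q^m$ are real symmetric $n\times n$ matrices and $b\in\R^m$. Linear terms can be brought into this form with an extra variable $x_0$ and the constraint $x_0^2=1$. The model includes max-cut and optimal power flow problems \cite{LL12}, and it is NP-hard. Its semidefinite programming (SDP) relaxation and the dual of that relaxation are
\begin{gather}
\min\{Q^0\bullet X\mid Q^p\bullet X\le b_p,\ p=1,\dots,m,\ X\succeq O\},\tag{$\mathcal R_b$}\label{R}\\
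\max\Big\{-b^\T y\ \Big|\ y\ge0,\ S(y):=Q^0+\sum_{p=1}^m y_pQ^p\succeq O\Big\}.\tag{$\mathcal D_b$}\label{D}
\end{gather}
We call \eqref{R} \emph{exact} if it has an optimal solution $xx^\T$. The vector $x$ then solves \eqref{P}.

Several classes with exact relaxations are known through the signs and the sparsity of the data. Kim and Kojima \cite{KK03} treated nonpositive off-diagonal elements. Bose et al.\ \cite{BGCL15} treated acyclic graphs, and Sojoudi and Lavaei \cite{SL14} treated sign-definite data satisfying a condition on cycles. Burer and Ye \cite{BY20} used feasibility systems to certify exactness for diagonal QCQPs. Azuma, Fukuda, Kim and Yamashita \cite{AFKY22} then moved the sign condition from the data to the dual feasible set. Under boundedness and Slater-type assumptions, their main theorem says that \eqref{R} is exact if the aggregate sparsity graph is a forest and the system
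\begin{equation}\tag{$\mathcal F_{k\ell}$}\label{F}
y\ge0,\qquad S(y)\succeq O,\qquad S(y)_{k\ell}=0
\end{equation}
is infeasible for every edge $(k,\ell)$. In \cite{AFKY23} they proved the same for bipartite graphs, with $S(y)_{k\ell}\le0$ in place of $S(y)_{k\ell}=0$. These two theorems are the closest to ours.

More recently, Kojima, Kim and Arima \cite{KKA26a,KKA26b} assembled exact relaxations from subproblems, using among others the classes that are exact for every right-hand side. Wang and K{\i}l{\i}n\c{c}-Karzan \cite{WK22,WK24} related exactness to the faces of the dual feasible set and obtained necessary and sufficient conditions for convex hull exactness. Exactness for every right-hand side is also tied to the convexity of images of quadratic maps; see \cite{DGVP18}, and \cite{HN26} for three quadratic forms. Recognizing such convexity is NP-hard \cite{RG94}, and so is recognizing the exactness of a single instance \cite{LP95,Bh26}.

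The purpose of this paper is to find the weakest condition of the type used in \cite{AFKY22,AFKY23,SL14}. Those conditions do not involve $b$. They are also unaffected by adding the constraints
\begin{equation}\label{lb}
x_i^2\ge c_i,\qquad i=1,\dots,n,
\end{equation}
whose multipliers only lower the diagonal of $S(y)$. We therefore distinguish two properties of the matrices $Q^0,\dots,Q^m$. The relaxation is \emph{exact for all $b$} if \eqref{R} is exact whenever it is feasible. It is \emph{robustly exact} if the relaxation of \eqref{P} with \eqref{lb} added is exact for all $(b,c)\in\R^m\times\R^n$ for which it is feasible. The second property implies the first, by taking $c=0$. Assuming only that $S(y)\succ O$ for some $y\ge0$, we prove the following.
\begin{itemize}
\item For any graph, robust exactness holds if and only if there is a diagonal $\pm1$ matrix $\Sigma$ such that $\Sigma S(y)^{-1}\Sigma$ is elementwise nonnegative whenever $y\ge0$ and $S(y)\succ O$ (Theorem~\ref{main}). The condition can hold when every sign condition on $S(y)$ itself, of the kind used in the papers above, fails.
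\item For forests, robust exactness holds if and only if no edge element $S(y)_{k\ell}$ takes both signs on the dual feasible set (Corollary~\ref{sign}). Thus \eqref{F} may be feasible; only a change of sign matters.
\item For any graph, a refinement of \eqref{F} gives a sufficient condition for exactness for all $b$, which is also necessary for almost every $Q^0$ (Theorem~\ref{generic}).
\item The forest criterion can be tested with at most $2(n-1)$ SDPs. Dropping the lower bounds, or passing from forests to treewidth two, makes recognition coNP-hard (Theorem~\ref{hard}).
\end{itemize}

Section 2 collects notation and facts on matrices. Section 3 proves the characterization of robust exactness and derives its consequences. Section 4 treats exactness without the lower bounds and the complexity of both properties. Section 5 concludes.

\section{Preliminaries}

\subsection{Notation and symbols}
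\begin{itemize}
\item $[n]=\{1,\dots,n\}$, $e_i$ is the $i$th unit vector, and $\one$ is the all-ones vector.
\item $\bS^n$ is the space of real symmetric $n\times n$ matrices, with $M\bullet N=\tr(MN)$. We write $M\succeq O$ and $M\succ O$ for positive semidefiniteness and definiteness, and $M\ge O$ for elementwise nonnegativity.
\item $M_{AB}$ and $x_A$ denote the submatrix and the subvector with index sets $A,B\subset[n]$.
\item For a sign vector $\sigma\in\{\pm1\}^n$ we write $\Sigma=\Diag(\sigma)$.
\item $\cY=\{y\ge0\mid S(y)\succeq O\}$, $\cY^\circ=\{y\ge0\mid S(y)\succ O\}$, and $\cY^+=\{y\in\cY^\circ\mid y_p>0\text{ for all }p\}$.
\end{itemize}
We use the following elementary fact twice.
\begin{itemize}
\item[(C)] If a nonempty connected space is covered by finitely many closed sets, any two of which are equal or disjoint, then one of these sets is the whole space.
\end{itemize}

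\subsection{Inverse-nonnegative matrices}

The next lemma is classical; see \cite{BP94}.

\begin{lemma}\label{inv}
Let $M\succ O$.
\begin{itemize}
\item[(a)] If all off-diagonal elements of $M$ are nonpositive, then $M^{-1}\ge O$.
\item[(b)] If $M^{-1}\ge O$, $N\succeq O$, $N\ge O$ and $M-N\succ O$, then $(M-N)^{-1}\ge O$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Stieltjes' theorem. In (b), $M^{-1}N$ is similar to $M^{-1/2}NM^{-1/2}$, whose eigenvalues lie in $[0,1)$. Hence $(M-N)^{-1}=\sum_{j\ge0}(M^{-1}N)^jM^{-1}\ge O$.
\end{proof}

\subsection{Aggregate sparsity graph and forest-structured matrices}

The \emph{graph} of $M\in\bS^n$ has vertex set $[n]$ and an edge $(k,\ell)$ whenever $k\ne\ell$ and $M_{k\ell}\ne0$. A nonsingular matrix and its inverse are block diagonal for the same partitions of $[n]$, so their graphs have the same connected components. The \emph{aggregate sparsity graph} $G$ of \eqref{P} is the union of the graphs of $Q^0,\dots,Q^m$. We write $\bS^G$ for the space of matrices whose graph is a subgraph of $G$. The QCQP is \emph{arrow-type} if all edges of $G$ share a vertex.

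\begin{lemma}\label{forest}
Let $(k,\ell)$ be an edge of a forest $G$, and let $M\in\bS^G$.
\begin{itemize}
\item[(a)] If $M\succ O$, then $[M^{-1}]_{k\ell}=-\gamma M_{k\ell}$ for some $\gamma>0$.
\item[(b)] If $Mu=Mv=0$, then $M_{k\ell}(u_kv_\ell-u_\ell v_k)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A$ be the component of $k$ after the edge $(k,\ell)$ is deleted. Then
\[
(Mv)_A=M_{AA}v_A+M_{k\ell}v_\ell\,(e_k)_A\qquad\text{for every }v\in\R^n.
\]
For (a), take $v=M^{-1}e_\ell$. The left side vanishes, so $v_k=-M_{k\ell}[(M_{AA})^{-1}]_{kk}[M^{-1}]_{\ell\ell}$. For (b), expand $u_A^\T(Mv)_A-v_A^\T(Mu)_A=0$.
\end{proof}

\section{Exactness conditions for QCQPs with arbitrary graph structures}

We need a single assumption.

\begin{assumption}\label{A}
There exists $y\ge0$ with $S(y)\succ O$.
\end{assumption}

It follows from the assumption in \cite{AFKY22} that $\sum_p\bar y_pQ^p\succ O$ for some $\bar y\ge0$. We require neither a bounded feasible set nor a primal interior point. Under Assumption~\ref{A}, the set $\cY^+$ is nonempty, convex and dense in $\cY$.

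\subsection{Perturbed QCQPs}

Perturbing the objective function is a standard device in this subject \cite{BY20,AFKY22,WK22}. We perturb the right-hand side as well. For $P\in\bS^n$ and $\varepsilon>0$, consider
\begin{equation}\label{pert}
\min\{(Q^0+\varepsilon P)\bullet X\mid Q^p\bullet X\le b_p+\varepsilon,\ p\in[m],\ X\succeq O\}.
\end{equation}

\begin{lemma}\label{limit}
Suppose that Assumption~\ref{A} holds and \eqref{R} is feasible.
\begin{itemize}
\item[(a)] For all small $\varepsilon>0$, there are an optimal solution $X_\varepsilon$ of \eqref{pert} and $y_\varepsilon\ge0$ such that $S(y_\varepsilon)+\varepsilon P\succeq O$ and $(S(y_\varepsilon)+\varepsilon P)X_\varepsilon=O$.
\item[(b)] If \eqref{pert} has an optimal solution $x_\varepsilon x_\varepsilon^\T$ for all small $\varepsilon>0$, then $x_\varepsilon$ stays bounded as $\varepsilon\to0$, and $xx^\T$ is optimal for \eqref{R} for every accumulation point $x$.
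\end{itemize}
\end{lemma}
\begin{proof}
Fix $\bar y\in\cY^+$ and $\lambda>0$ such that $S(\bar y)+\varepsilon P\succeq\lambda I$ for all small $\varepsilon\ge0$. Let $\hat X$ be any feasible solution of \eqref{R}. For small $\delta>0$, the matrix $\hat X+\delta I$ is strictly feasible for \eqref{pert}, and $\bar y$ is strictly feasible for its dual. Strong duality and complementary slackness give (a).

Every feasible solution $X$ of \eqref{pert} satisfies
\begin{equation}\label{bound}
\lambda\tr X\le(Q^0+\varepsilon P)\bullet X+\bar y^\T(b+\varepsilon\one).
\end{equation}
Since $x_\varepsilon^\T(Q^0+\varepsilon P)x_\varepsilon\le(Q^0+\varepsilon P)\bullet\hat X$, the vectors $x_\varepsilon$ are bounded. An accumulation point $x$ is feasible for \eqref{P} and satisfies $x^\T Q^0x\le Q^0\bullet\hat X$. As $\hat X$ was arbitrary, (b) follows.
\end{proof}

For the converse results we choose $b$ so that a prescribed matrix is optimal.

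\begin{lemma}\label{rhs}
Let $y\in\cY$ and $X\succeq O$ satisfy $S(y)X=O$, and put $b_p=Q^p\bullet X$ for $p\in[m]$. If \eqref{R} is exact, then there is $x\in\ker S(y)$ such that $x^\T Q^px=Q^p\bullet X$ for every $p$ with $y_p>0$.
\end{lemma}
\begin{proof}
Every feasible solution $X'$ of \eqref{R} satisfies
\[
Q^0\bullet X'+b^\T y=S(y)\bullet X'+\sum_py_p(b_p-Q^p\bullet X'),
\]
and all terms on the right are nonnegative. They vanish for $X'=X$, so they vanish for every optimal solution, in particular for one of the form $xx^\T$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Under Assumption~\ref{A}, the following are equivalent.
\begin{itemize}
\item[(a)] The SDP relaxation is robustly exact.
\item[(b)] There is a sign vector $\sigma$ such that $\Sigma S(y)^{-1}\Sigma\ge O$ for all $y\in\cY^\circ$.
\end{itemize}
\end{theorem}

We prepare the proof with two lemmas. The first gives sufficiency. Its point is that the perturbation $P=-\sigma\sigma^\T$ keeps the dual solution away from the singular matrices $S(y)$.

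\begin{lemma}\label{suff}
Suppose that Assumption~\ref{A} and condition (b) of Theorem~\ref{main} hold. If \eqref{R} is feasible, then it has an optimal solution $xx^\T$ with $\Sigma x\ge0$.
\end{lemma}
\begin{proof}
After replacing $x$ by $\Sigma x$, we may assume $\sigma=\one$.

We first show that if $y\in\cY$ and $S(y)$ is singular, then $\ker S(y)$ contains a nonzero vector $v\ge0$. Take $y^t\in\cY^\circ$ with $y^t\to y$, and put $W_t=S(y^t)^{-1}\ge O$. Then $\tr W_t\to\infty$. The positive semidefinite matrices $W_t/\tr W_t$ have an accumulation point $W\ge O$ with $\tr W=1$ and $S(y)W=O$. Let $v$ be a nonzero column of $W$.

Now apply Lemma~\ref{limit}(a) with $P=-\one\one^\T$. Since $S(y_\varepsilon)\succeq\varepsilon\one\one^\T$, we have $y_\varepsilon\in\cY$. If $S(y_\varepsilon)$ were singular, a vector $v$ as above would give
\[
0=v^\T S(y_\varepsilon)v\ge\varepsilon(\one^\T v)^2>0.
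\]
Thus $y_\varepsilon\in\cY^\circ$, and complementary slackness reads $X_\varepsilon=\varepsilon S(y_\varepsilon)^{-1}\one\one^\T X_\varepsilon$. The range of $X_\varepsilon$ therefore lies in the span of the nonnegative vector $S(y_\varepsilon)^{-1}\one$. Hence $X_\varepsilon=x_\varepsilon x_\varepsilon^\T$ with $x_\varepsilon\ge0$, and Lemma~\ref{limit}(b) completes the proof.
\end{proof}

When \eqref{lb} is added, the dual slack matrix becomes $S(y)-D$, where $D\ge O$ is the diagonal matrix of the new multipliers. We call this the \emph{augmented problem}. The second lemma gives necessity for one $y$ at a time.

\begin{lemma}\label{nec}
Suppose that the SDP relaxation is robustly exact. Let $y\in\cY^+$ and $W=S(y)^{-1}$.
\begin{itemize}
\item[(a)] There is a sign vector $\sigma$ with $\Sigma W\Sigma\ge O$.
\item[(b)] The graph of $W$ has the same connected components as $G$.
\end{itemize}
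\end{lemma}
\begin{proof}
Write $S=S(y)$.

(a) For $r\in\R^n$ and a sign vector $\sigma$, put $\varphi_\sigma(r)=(\Sigma r)^\T W(\Sigma r)$. We say that $\sigma$ is \emph{maximal at $r$} if it maximizes $\varphi_\sigma(r)$ over all sign vectors. We will show that one sign vector is maximal at every $r\ge0$.

Fix $r$ with positive elements and consider the dual pair of SDPs
\[
\max\{W\bullet Z\mid Z_{ii}=r_i^2,\ i\in[n],\ Z\succeq O\},\qquad
\min\{r^\T\Delta r\mid \Delta\text{ diagonal},\ \Delta\succeq W\}.
\]
Both are strictly feasible, so they have optimal solutions with $(\Delta-W)Z=O$. Put $D=\Delta^{-1}$ and $X=\Delta Z\Delta$. From $\Delta\succeq W\succ O$ we obtain $D\succ O$ and $S-D\succeq O$. Moreover,
\[
(S-D)X=S(\Delta-W)Z\Delta=O.
\]
Lemma~\ref{rhs}, applied to the augmented problem, gives $x$ with $Sx=Dx$ and $x_i^2=X_{ii}=\Delta_{ii}^2r_i^2$ for all $i$. The vector $\xi=Dx$ satisfies $|\xi_i|=r_i$ and $\Delta\xi=x=W\xi$. For every $\sigma$,
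\[
r^\T\Delta r-\varphi_\sigma(r)=(\Sigma r)^\T(\Delta-W)(\Sigma r)\ge0,
\]
with equality when $\Sigma r=\xi$. Consequently $(\Delta-W)\Sigma r=0$ for every $\sigma$ that is maximal at $r$.

Suppose that $\sigma$ and $\tau$ are both maximal at $r$. Let $A=\{i\mid\sigma_i=\tau_i\}$ and $B=[n]\setminus A$. Add and subtract the two kernel vectors. This shows that $\Sigma r$ remains in $\ker(\Delta-W)$ when its elements in $B$, or its elements in $A$, are replaced by zeros. As $\Delta$ is diagonal,
\begin{equation}\label{tie}
W_{BA}(\Sigma r)_A=0,\qquad W_{AB}(\Sigma r)_B=0.
\end{equation}
If $A$ or $B$ is empty, or if $W_{AB}=O$, then $\varphi_\sigma$ and $\varphi_\tau$ are the same function. Otherwise \eqref{tie} confines $r$ to a linear subspace of codimension $2\rank W_{AB}\ge2$, which depends only on $\sigma$, $\tau$ and $W$.

Remove these finitely many subspaces from the open positive orthant, and call the remaining set $\Omega$. Since the subspaces have codimension at least two, $\Omega$ is connected and dense in the orthant. The sets $\{r\in\Omega\mid\sigma\text{ is maximal at }r\}$ are closed in $\Omega$ and cover it. By the previous paragraph, any two of them are equal or disjoint. By (C), one $\sigma$ is maximal throughout $\Omega$, and by continuity at every $r\ge0$. For $i\ne j$, maximality at $r=e_i+e_j$ gives $\sigma_i\sigma_jW_{ij}\ge0$. The diagonal of $W$ is positive, so (a) follows.

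(b) The graphs of $W$ and $S$ have the same components, and the latter is a subgraph of $G$. It suffices to show that $G$ has no edge between two distinct components $A$ and $B$ of the graph of $W$. Take $i\in A$ and $j\in B$, and put
\[
D=\frac{e_ie_i^\T}{W_{ii}}+\frac{e_je_j^\T}{W_{jj}},\qquad u=We_i,\qquad v=We_j.
\]
Since $W_{ij}=0$, the matrix $W^{1/2}DW^{1/2}$ is the orthogonal projection onto the span of $W^{1/2}e_i$ and $W^{1/2}e_j$. Hence $S-D\succeq O$, and its kernel is spanned by $u$ and $v$.

Apply Lemma~\ref{rhs} to the augmented problem with $X=uu^\T+vv^\T$. We obtain $x=\alpha u+\beta v$ with $x_i^2=X_{ii}$, $x_j^2=X_{jj}$ and $x^\T Q^px=Q^p\bullet X$ for all $p\in[m]$. Because $u_j=v_i=0$, the first two equations give $\alpha^2=\beta^2=1$. The others then give $u^\T Q^pv=0$. This holds for all $i\in A$ and $j\in B$, so $W_{AA}Q^p_{AB}W_{BB}=O$. Thus $Q^p_{AB}=O$ for $p\in[m]$. Finally, $S_{AB}=O$ gives $Q^0_{AB}=O$.
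\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (b). If $y\ge0$, $D\ge O$ is diagonal and $S(y)-D\succ O$, then $y\in\cY^\circ$. Lemma~\ref{inv}(b), with $M=\Sigma S(y)\Sigma$ and $N=D$, gives $\Sigma(S(y)-D)^{-1}\Sigma\ge O$. So the augmented problem also satisfies Assumption~\ref{A} and (b), and Lemma~\ref{suff} yields (a).

Assume (a). The sets $\cY_\sigma=\{y\in\cY^+\mid\Sigma S(y)^{-1}\Sigma\ge O\}$ are closed in $\cY^+$, and they cover it by Lemma~\ref{nec}(a). Let $y\in\cY_\sigma\cap\cY_\tau$. Then $\sigma_i\sigma_j=\tau_i\tau_j$ on every edge of the graph of $S(y)^{-1}$. By Lemma~\ref{nec}(b), this equality holds for all $i,j$ in a common component of $G$. For every $y'\in\cY^+$, the elements of $S(y')^{-1}$ between distinct components of $G$ vanish. Hence $\cY_\sigma=\cY_\tau$. By (C), $\cY^+=\cY_\sigma$ for some $\sigma$, and (b) follows because $\cY^+$ is dense in $\cY^\circ$.
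\end{proof}

Under (b), a solution of \eqref{P} can be computed with two SDPs. The optimal set of a feasible \eqref{R} is compact by \eqref{bound}. Let $X$ maximize $\sigma^\T X\sigma$ over this set, and put
\[
x=X\sigma/\sqrt{\sigma^\T X\sigma},
\]
with $x=0$ if the denominator is zero. Then $Y=X-xx^\T\succeq O$ and $\sigma^\T Y\sigma=0$. Lemma~\ref{suff}, with right-hand sides $Q^p\bullet Y$, gives $w$ such that $\Sigma w\ge0$ and $w^\T Q^pw\le Q^p\bullet Y$ for $p=0,\dots,m$. Thus $xx^\T+ww^\T$ is optimal for \eqref{R}. The choice of $X$ forces $\sigma^\T w=0$, so $w=0$ and $x$ solves \eqref{P}.

We next turn to conditions on the elements of $S(y)$ itself.

\begin{corollary}\label{sign}
Suppose that Assumption~\ref{A} holds.
\begin{itemize}
\item[(a)] For any $G$, the SDP relaxation is robustly exact if there is a sign vector $\sigma$ such that
\begin{equation}\label{bal}
\sigma_k\sigma_\ell S(y)_{k\ell}\le0\qquad\text{for all }y\in\cY\text{ and all edges }(k,\ell).
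\end{equation}
\item[(b)] If $G$ is a forest, the SDP relaxation is robustly exact if and only if there is no edge $(k,\ell)$ for which $S(y)_{k\ell}$ takes both a positive and a negative value on $\cY$.
\item[(c)] Every graph with a cycle is the aggregate sparsity graph of a QCQP that has a robustly exact relaxation but violates \eqref{bal} for every $\sigma$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Combine Lemma~\ref{inv}(a) with Theorem~\ref{main}.

(b) If no edge element changes sign, choose $\sigma$ outward from a root of each tree so that \eqref{bal} holds. Conversely, Theorem~\ref{main} and Lemma~\ref{forest}(a) give \eqref{bal} on $\cY^\circ$, and hence on $\cY$.

(c) Let $(k,\ell)$ be an edge on a cycle, and let $J$ be the adjacency matrix of the graph with this edge deleted. Put
\[
m=1,\qquad Q^1=-I,\qquad Q^0=nI-J+\delta(e_ke_\ell^\T+e_\ell e_k^\T).
\]
Deleting the edge does not change the components, and $(nI-J)^{-1}=\sum_{j\ge0}n^{-j-1}J^j$ is positive within each component. Hence $Q^0\succ O$ and $(Q^0)^{-1}\ge O$ for small $\delta>0$. Lemma~\ref{inv}(b) and Theorem~\ref{main} give robust exactness. The product of the numbers $-Q^0_{ij}$ around the cycle is negative, whereas \eqref{bal} at $y=0$ would make it nonnegative.
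\end{proof}

Condition \eqref{bal} can be tested by minimizing and maximizing each edge element over $\cY$, followed by a graph search for $\sigma$. If \eqref{F} is infeasible, then $S(y)_{k\ell}$ has constant sign on the convex set $\cY$. Hence Corollary~\ref{sign}(b) contains the main theorem of \cite{AFKY22}. The bipartite condition of \cite{AFKY23} is the strict form of \eqref{bal}, with $\sigma=1$ on one side of the bipartition and $\sigma=-1$ on the other.

If upper bounds are allowed too, Theorem~\ref{main} singles out the condition of Sojoudi and Lavaei \cite{SL14}. The sufficiency below is theirs. A related equivalence for a single quadratic function appears in \cite{CD26}.

\begin{corollary}
The SDP relaxation of \eqref{P} with bounds $c_i\le x_i^2\le c_i'$ is exact for all $b,c,c'$ for which it is feasible if and only if there is a sign vector $\sigma$ with $\sigma_k\sigma_\ell Q^p_{k\ell}\le0$ for all $k\ne\ell$ and $p=0,\dots,m$.
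\end{corollary}
\begin{proof}
Include the upper bounds among the constraints, so that Assumption~\ref{A} holds. Sufficiency follows from Corollary~\ref{sign}(a). Conversely, for every $y\ge0$ and all large $t$, the matrix $S(y)+tI$ is a positive definite dual slack matrix, and
\[
(S(y)+tI)^{-1}=t^{-1}I-t^{-2}S(y)+O(t^{-3}).
\]
Theorem~\ref{main} gives one $\sigma$ with $\sigma_k\sigma_\ell S(y)_{k\ell}\le0$ for all $y\ge0$ and $k\ne\ell$. Take $y=0$, and then let each $y_p$ tend to infinity.
\end{proof}

\begin{example}\label{touch}
Let
\[
Q^0=-Q^1=\begin{bmatrix}2&-1\\-1&2\end{bmatrix},\qquad Q^2=\begin{bmatrix}1&-1\\-1&3\end{bmatrix}.
\]
The off-diagonal data have both signs, and $(\mathcal F_{12})$ is solved by $y=(1,0)$. However, $S(y)_{12}=-(S(y)_{11}+y_2)/2\le0$ on $\cY$. The relaxation is therefore robustly exact.
\end{example}

\begin{example}
Let $M\succ O$ satisfy $M^{-1}\ge O$, and let $N^0,\dots,N^s$ be positive semidefinite and elementwise nonnegative. Consider
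\[
\min\{-x^\T N^0x\mid x^\T Mx\le b_0,\ x^\T N^px\ge b_p,\ p\in[s]\}.
\]
Its dual slack matrices are $y_0M-N^0-\sum_{p=1}^sy_pN^p$. By Lemma~\ref{inv}(b) and Theorem~\ref{main}, the relaxation is robustly exact, for any number of constraints and any signs in $M$. For instance, take $N^0=I$ and
\[
M=\begin{bmatrix}3&-2&1\\-2&4&-2\\1&-2&3\end{bmatrix},\qquad
M^{-1}=\frac14\begin{bmatrix}2&1&0\\1&2&1\\0&1&2\end{bmatrix},
\]
with diagonal $N^1,\dots,N^s$. The graph is a triangle, and the three edge elements of every dual feasible $S(y)$ have a positive product. So \eqref{bal} fails at every $y\in\cY$.

In general this class cannot be reduced to that of \cite{KK03,SL14} by a change of variables. For $n\ge5$, choose $M^{-1}$ positive definite and nonnegative but not completely positive, that is, not of the form $CC^\T$ with $C\ge O$ \cite{BS03}. Let $N^i=e_ie_i^\T$ for $i\in[n]$. Suppose that $T$ is nonsingular and that $T^\T MT$ and all $-T^\T N^iT$ have nonpositive off-diagonal elements. Then no row of $T$ has both signs, so $T=\Sigma T_+$ for some $\Sigma$ and $T_+\ge O$. The Cholesky factor of $T^\T MT$ has a nonnegative inverse \cite{BP94}, so $(T^\T MT)^{-1}=CC^\T$ with $C\ge O$. Thus $M^{-1}=\Sigma(T_+C)(T_+C)^\T\Sigma$. Taking absolute values elementwise gives $M^{-1}=(T_+C)(T_+C)^\T$, a contradiction.
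\end{example}

\begin{example}
Assumption~\ref{A} cannot be weakened to $\cY\ne\emptyset$. For
\[
\min\{x_2^2\mid -1\le x_1x_2\le1,\ x_1^2\ge4,\ x_2^2\ge1\},
\]
we have $0\in\cY$, and $S(y)_{11}=S(y)_{12}=0$ on $\cY$. The relaxation is solved by $X=\Diag(4,1)$, but the QCQP is infeasible.
\end{example}

\section{Extension to exactness without lower bounds}

We now ask when the relaxation is exact for all $b$, with no constraints added.

\subsection{A condition that is necessary for almost every objective function}

For an edge $(k,\ell)$, consider the following system in $(y,u,v)$:
\begin{equation}\tag{$\mathcal N_{k\ell}$}\label{N}
y\ge0,\qquad S(y)\succeq O,\qquad S(y)u=S(y)v=0,\qquad u_kv_\ell-u_\ell v_k\ne0.
\end{equation}

\begin{theorem}\label{generic}
Let $G$ be any graph on $[n]$, and let $Q^1,\dots,Q^m\in\bS^G$.
\begin{itemize}
\item[(a)] Let $Q^0\in\bS^G$, and suppose that \eqref{N} is infeasible for every edge of $G$. Then \eqref{R} is exact whenever \eqref{R} and \eqref{D} have optimal solutions with equal values. Under Assumption~\ref{A}, the relaxation is exact for all $b$.
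\item[(b)] For every $Q^0\in\bS^G$ outside a set of Lebesgue measure zero, exactness for all $b$ implies that \eqref{N} is infeasible for every edge of $G$.
\end{itemize}
\end{theorem}

Part (a) follows the rank approach of \cite{BY20,AFKY22}. Part (b) adapts the transversality argument for generic nondegeneracy of SDPs \cite{AHO97,Sh97}. Kernels of dimension two were used as certificates of nonconvexity in \cite{DGVP18}.

\begin{proof}
(a) Let $y\in\cY$ and $X\succeq O$ satisfy $S(y)X=O$. Write $X=VV^\T$, so that the columns of $V$ lie in $\ker S(y)$. Since \eqref{N} is infeasible, rows $k$ and $\ell$ of $V$ are linearly dependent for every edge $(k,\ell)$.

Consider the subgraph of $G$ induced by the indices of the nonzero rows. On each of its components, the rows are multiples of a common unit vector. Let $x_i$ be the coefficient of row $i$, and let $x_i=0$ for a zero row. Then $xx^\T$ and $X$ agree on the diagonal and on all edges, so $x^\T Q^px=Q^p\bullet X$ for $p=0,\dots,m$.

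Applying this to an optimal pair with equal values proves the first assertion. For the second, apply it to $(X_\varepsilon,y_\varepsilon)$ in Lemma~\ref{limit} with $P=O$.

(b) The matrices of a given rank in $\bS^G$ form a semialgebraic set, which is a finite union of smooth submanifolds \cite[Proposition 2.9.10]{BCR98}. Thus $\bS^G$ is covered by finitely many smooth submanifolds $\mathcal M$, on each of which the rank is constant. If $H$ is tangent to $\mathcal M$ at $S$, then
\begin{equation}\label{tan}
u^\T Hv=0\qquad\text{for all }u,v\in\ker S.
\end{equation}
To see this, take a curve $S_t$ in $\mathcal M$ through $S$ with velocity $H$. The rank is constant, so $v$ extends to a smooth curve $v_t\in\ker S_t$. Differentiate $S_tv_t=0$ and multiply by $u^\T$.

For each $\mathcal M$ and each $L\subset[m]$, consider the smooth map
\[
\mathcal M\times\R^L\to\bS^G,\qquad(S,y)\mapsto S-\sum_{p\in L}y_pQ^p.
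\]
By Sard's theorem, almost every $Q^0$ is a regular value of all these maps. Fix such a $Q^0$. Suppose that the relaxation is exact for all $b$ and that $(y,u,v)$ solves \eqref{N} for an edge $(k,\ell)$. Let $L=\{p\mid y_p>0\}$, and choose $\mathcal M$ containing $S(y)$. The corresponding map sends $(S(y),y_L)$ to $Q^0$. By regularity, the tangent space of $\mathcal M$ at $S(y)$ and the matrices $Q^p$, $p\in L$, together span $\bS^G$.

Put $X=uu^\T+vv^\T$, and let $x\in\ker S(y)$ be given by Lemma~\ref{rhs}. The matrix $X-xx^\T$ is orthogonal to $Q^p$ for $p\in L$, and by \eqref{tan} it is orthogonal to the tangent space. It is therefore orthogonal to $\bS^G$. In particular, $X$ and $xx^\T$ have the same principal submatrix on $\{k,\ell\}$. For $X$ this submatrix has determinant $(u_kv_\ell-u_\ell v_k)^2>0$, a contradiction.
\end{proof}

On a forest, every solution of \eqref{N} solves \eqref{F}, by Lemma~\ref{forest}(b). Under the condition of \cite{AFKY23}, the Perron--Frobenius theorem shows that the block of $S(y)$ on each component of $G$ has a kernel of dimension at most one. So \eqref{N} is infeasible in that case too. Theorem~\ref{generic}(a) thus contains both earlier theorems, including the instances of \cite{AFKY23} with $\cY^\circ=\emptyset$. The exceptional set in (b) can be nonempty: in Example~\ref{touch}, $S(y)=O$ at $y=(1,0)$.

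\subsection{Complexity of the exactness conditions}

Unlike \eqref{F}, the system \eqref{N} is not convex, and condition (b) of Theorem~\ref{main} is not given by convex constraints either. The next theorem shows that neither property has a polynomial-time test unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{hard}
For rational data satisfying Assumption~\ref{A}, the following problems are coNP-hard:
\begin{itemize}
\item[(a)] deciding whether the relaxation of an arrow-type QCQP is exact for all $b$;
\item[(b)] deciding whether the relaxation is robustly exact when $G$ has treewidth two.
\end{itemize}
\end{theorem}
\begin{proof}
Given a simple graph with $h$ vertices and $g$ edges and an integer $1\le\kappa\le g$, it is NP-complete to decide whether some cut has at least $\kappa$ edges \cite{GJS76}. Let $K\in\{0,\pm1\}^{g\times h}$ be an oriented incidence matrix, and put $\rho=\kappa-1/2$. The convex function $\|K\eta\|^2$ attains its maximum over $[0,1]^h$ at a vertex, where it counts the edges of a cut. It vanishes at $\eta=\one/2$. There are thus two cases.
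\begin{itemize}
\item[(i)] No cut has $\kappa$ or more edges, and $\|K\eta\|^2<\rho$ on $[0,1]^h$.
\item[(ii)] Some cut has at least $\kappa$ edges, and $\|K\eta\|^2-\rho$ takes negative, zero and positive values on $(0,1)^h$.
\end{itemize}
We construct data that have the property in question exactly in case (i).

(a) In the variables $(w,x_0,x,z)\in\R\times\R\times\R^g\times\R^h$, minimize $\rho x_0^2+\|x\|^2+\|z\|^2$ subject to
\begin{gather*}
2x_0(K^\T x)_i-z_i^2\le b_i\quad(i\in[h]),\\
2wx_0\le b_{h+1},\qquad-2wx_0\le b_{h+2},\qquad w^2\le b_{h+3},\qquad-w^2\le b_{h+4}.
\end{gather*}
All edges contain the vertex of $x_0$. With $\eta=(y_1,\dots,y_h)$, $\theta=y_{h+1}-y_{h+2}$ and $\beta=y_{h+3}-y_{h+4}$,
\[
S(y)=\begin{bmatrix}\beta&\theta&0\\\theta&\rho&(K\eta)^\T\\0&K\eta&I\end{bmatrix}\oplus\Diag(\one-\eta).
\]
Taking $\eta=0$, $\theta=0$ and $\beta=1$ verifies Assumption~\ref{A}. Every $y\in\cY$ has $\eta\in[0,1]^h$.

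In case (i), the first block becomes positive definite when its first row and column are deleted. Its kernel therefore has dimension at most one. All edges lie in this block, so every system \eqref{N} is infeasible. By Theorem~\ref{generic}(a), the relaxation is exact for all $b$.

In case (ii), choose $\eta\in(0,1)^h$ with $\|K\eta\|^2=\rho$, and set the other four multipliers to $1$. Then $S(y)\succeq O$, and its kernel is spanned by $u=(1,0,0,0)$ and $v=(0,1,-K\eta,0)$. Suppose that the relaxation is exact for all $b$. Lemma~\ref{rhs} with $X=uu^\T+vv^\T$ gives a vector $\alpha u+\gamma v$ such that
\[
\alpha^2=1,\qquad\alpha\gamma=0,\qquad\gamma^2K^\T K\eta=K^\T K\eta.
\]
Hence $\gamma=0$ and $K^\T K\eta=0$, contradicting $\|K\eta\|^2=\rho>0$.

(b) For $y\in\R^h$, let $C(y)$ be the $g\times2$ matrix with columns $\one+Ky$ and $\one-Ky$. Define $Q^0,\dots,Q^h$ through the affine map
\[
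S(y)=\begin{bmatrix}U&-C(y)^\T\\-C(y)&I\end{bmatrix}\oplus\Diag(\one-y),\qquad
U=\begin{bmatrix}6g&g-\rho\\g-\rho&6g\end{bmatrix}.
\]
The graph consists of $g$ triangles sharing one edge, together with isolated vertices, so it has treewidth two. For $y\in[0,1]^h$, the elements of $C=C(y)$ lie in $[0,2]$. The Schur complement $T=U-C^\T C$ has diagonal elements at least $2g$, and $T_{12}=\|Ky\|^2-\rho\in[-g,g]$. Thus $T\succ O$, and $\cY^\circ=[0,1)^h$. The inverse of the first block is
\[
\begin{bmatrix}T^{-1}&T^{-1}C^\T\\CT^{-1}&I+CT^{-1}C^\T\end{bmatrix}.
\]
In case (i) we have $T^{-1}\ge O$, so $S(y)^{-1}\ge O$ on $\cY^\circ$. In case (ii), $[S(y)^{-1}]_{12}=-T_{12}/\det T$ takes both signs on $\cY^\circ$. By Theorem~\ref{main}, robust exactness holds exactly in case (i).
\end{proof}

\section{Concluding remarks}

Under strict dual feasibility, robust exactness is equivalent to the nonnegativity of the inverse dual slack matrices after one change of signs. Any sufficient condition for exactness that ignores $b$ and is preserved by adding lower bounds must therefore imply this one. Forests are precisely the graphs on which it always reduces to the sign condition \eqref{bal}.

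Without the lower bounds, our characterization holds for almost every objective function. We have not characterized exactness for all $b$ on the exceptional set of measure zero, where Theorems~\ref{main} and \ref{generic}(a) give only sufficient conditions. By Theorem~\ref{hard}, a criterion covering all data cannot be tested in polynomial time unless $\mathrm P=\mathrm{NP}$, even for forests. The analogue of Theorem~\ref{main} for complex variables is also left open.

\end{document}
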